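\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\li}{\ell_\infty}
\newcommand{\one}{\mathbf{1}}

\title{\bf Dense jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}\small
{\bf R\'esum\'e.}
Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez et Moreno ont montr\'e, sous
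l'hypoth\`ese du continu, que $\Ext(\li,\li/c_0)$ et $\Ext(\li/c_0,\li/c_0)$ sont non
nuls, et ont conjectur\'e que cette hypoth\`ese est superflue. Nous d\'emontrons ces deux
\'enonc\'es dans ZFC et en d\'eduisons que les puissances de l'id\'eal des op\'erateurs
inessentiels sont deux \`a deux distinctes. Une variante d\'enombrable de la construction
donne la m\^eme conclusion pour les op\'erateurs strictement singuliers.

{\bf Abstract.}
Avil\'es, Cabello S\'anchez, Castillo, Gonz\'alez and Moreno showed, under the continuum
hypothesis, that $\Ext(\li,\li/c_0)$ and $\Ext(\li/c_0,\li/c_0)$ are non-zero, and
conjectured that the hypothesis is superfluous. We prove both statements in ZFC. In fact,
$\Ext(\li,C(K))\neq0$ for every compact space $K$ of weight at most $\cc$ that has no
dense extremally disconnected open subset. We deduce that the ideal of inessential
operators is not idempotent and that its powers are pairwise distinct. A countable variant
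of the construction gives the same conclusion for the strictly singular operators, and so
extends a theorem of Ghoussoub and Johnson from the square to all powers.
\end{quote}

\section{Introduction}

The Banach space $\li/c_0$ is not injective \cite{Amir64}, although any operator into it
from a separable space extends to every superspace. One would like to know which spaces
detect the failure of injectivity and, in particular, whether $\li$ does. It was asserted
in \cite{ACCGM} that $\Ext(\li/c_0,\li/c_0)=0$. The corrigendum \cite{Corr} withdraws this
and shows that the continuum hypothesis (CH) implies
\[
\Ext(\li/c_0,\li/c_0)\neq 0\qquad\text{and}\qquad \Ext(\li,\li/c_0)\neq 0 .
\]
These are items (d) and (e) of its Theorem~1, and the authors comment on that theorem as
follows:

\begin{quotation}
\noindent [\dots] the proofs of (c), (d), (e) and (f) hold under CH. We believe that they
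are still true in ZFC, nevertheless.
\end{quotation}

The hypothesis is used there to identify $\li/c_0$ with an ultrapower of the space of
continuous functions on the Cantor set. It is inherited by the proof in \cite{CCG} that
$\Ext^2(\li,c_0)\neq0$. We show here that (d) and (e) are theorems of ZFC. The argument
works directly with discontinuous functions on $\beta\N\setminus\N$, and it uses so little
about this space that it also sharpens Amir's necessary condition for a space $C(K)$ to be
injective.

The resulting exact sequence lets us answer a question of a different kind. An ideal of
operators is \emph{idempotent} if each of its members is a product of two of its members;
see Chapter~3 of \cite{Pietsch}. The compact and the weakly compact operators are
examples. On the other hand, Ghoussoub and Johnson \cite{GJ} found an operator onto $c_0$
that fixes no copy of $c_0$ although, whenever it is written as a product of two
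operators, one of the factors does fix such a copy. So the strictly singular operators do
not form an idempotent ideal. Their theorem does not say whether the powers of this ideal
eventually stabilize. Nor does it decide the matter for the larger ideal of inessential
operators, since these may fix $c_0$. We prove that, for both ideals, every power is
strictly larger than the next.

In Section~\ref{SecIdeals} we fix terminology and show how a tower of extensions limits
the number of factors that an operator may have. Section~\ref{SecJumps} associates an
exact sequence to a family of open sets with disjoint boundaries, and finds an obstruction
to lifting operators along it. In Section~\ref{SecArea} we verify the obstruction for
certain operators defined by measures. Statements (d) and (e) are proved in
Section~\ref{SecExt} (Theorem~\ref{ThmMain}), and the application to inessential operators
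is in Section~\ref{SecInessential} (Theorem~\ref{ThmInessential}).

\begin{remark}
For the reader who does not use homological notation we spell it out. The expression
$\Ext(Y,N)\neq0$ means that there is a Banach space $X$ and a surjective operator
$Q:X\to Y$ that has kernel isomorphic to $N$ and has no bounded linear right inverse.
Equivalently, $X$ contains an uncomplemented copy of $N$ with quotient $Y$. The space $N$
is injective exactly when $\Ext(Y,N)=0$ for all $Y$. As $\li$ is injective,
$\Ext^2(Y,c_0)$ may be identified with $\Ext(Y,\li/c_0)$; see \cite{CCG}.
\end{remark}

Finally, Section~\ref{SecSingular} deals with strictly singular operators
(Theorem~\ref{ThmSingular}), for which separable spaces suffice.

\section{Ideals and their powers}
\label{SecIdeals}

Banach spaces are real, operators are bounded and linear, and compact spaces are
Hausdorff. An operator \emph{fixes a copy of} $E$ if it is bounded below on some subspace
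isomorphic to $E$.

By an \emph{ideal} we mean a class $\fA$ of operators between Banach spaces that is closed
under composition, on either side, with arbitrary operators. (Sums will play no role.) For
$n\geq1$, the ideal $\fA^n$ consists of the composites of $n$ members of $\fA$, with no
restriction on the intermediate spaces. Clearly $\fA^{n+1}\subseteq\fA^n$. We need four
standard examples:
\begin{itemize}
\item[$\fS$:] the \emph{strictly singular} operators, which are bounded below on no
infinite-dimensional subspace;
\item[$\fU$:] the operators that fix no copy of $c_0$, also called \emph{unconditionally
converging};
\item[$\fE$:] the operators that fix no copy of $\li$;
\item[$\fR$:] the \emph{inessential} operators, that is, those $T:X\to Y$ such that
$1_X-ST$ is Fredholm for every $S:Y\to X$.
\end{itemize}

A \emph{$C$-space} is a Banach space isomorphic to $C(K)$ for some compact $K$. We use the
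following classical facts.
\begin{enumerate}
\item[(C1)] The bidual of a $C$-space is an injective $C$-space. See Chapter~4 of
\cite{AK}.
\item[(C2)] The square of a weakly compact endomorphism of a $C$-space is compact
\cite{Grothendieck}.
\item[(C3)] An operator in $\fU$ whose domain is a $C$-space is weakly compact
\cite{Pelczynski}.
\item[(C4)] An operator in $\fE$ whose domain is some $\li(\Gamma)$ is weakly compact
\cite{Rosenthal}.
\end{enumerate}
Notice that (C4) remains true if the domain is a quotient of $\li(\Gamma)$, because an
operator is weakly compact as soon as its composite with a surjection onto its domain is.

\begin{lemma}\label{LemDescend}
Let $Q:X\to Y$ be a surjection whose kernel $N$ is a $C$-space. If the restriction of
$A:X\to Z$ to $N$ is weakly compact then $A=W+A'Q$ for some weakly compact $W:X\to Z$ and
some $A':Y\to Z$.
\end{lemma}
\begin{proof}
Let $a:N\to Z$ be the restriction. Then $a^{**}$ is weakly compact and takes its values in
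$Z$. By (C1), the canonical embedding $N\to N^{**}$ extends to an operator
$e:X\to N^{**}$. Put $W=a^{**}e$. As $A-W$ vanishes on $N$, it factors through $Q$.
\end{proof}

\begin{definition}\label{DefTower}
Let $\fA$ be an ideal. A $C$-space $N$ is \emph{$\fA$-tame} if every operator in $\fA$
with domain $N$ is weakly compact. An \emph{$\fA$-tower} of height $n\geq0$ is a chain of
surjections
\[
X_n\xrightarrow{\ Q_n\ }X_{n-1}\longrightarrow\cdots\longrightarrow
X_1\xrightarrow{\ Q_1\ }X_0
\]
such that $X_0$ is infinite-dimensional and $X_0,\ker Q_1,\dots,\ker Q_n$ are $\fA$-tame
$C$-spaces.
\end{definition}

\begin{proposition}\label{PropTower}
For any $\fA$-tower of height $n$, every operator in $\fA^{n+1}$ with domain $X_n$ is
weakly compact. Hence $Q_1\cdots Q_n\notin\fA^{n+1}$.
\end{proposition}
\begin{proof}
For $n=0$ the first assertion is part of the definition. Let $n\geq1$ and consider $BA$,
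where $A\in\fA$ has domain $X_n$ and $B\in\fA^n$. The restriction of $A$ to $\ker Q_n$ is
in $\fA$, so it is weakly compact. Lemma~\ref{LemDescend} gives
\[
BA=BW+(BA')Q_n
\]
with $W$ weakly compact. The operator $BA'$ is in $\fA^n$ and has domain $X_{n-1}$, so it
is weakly compact by induction. Therefore $BA$ is weakly compact.

For the second assertion, $Q_1\cdots Q_n$ maps onto an infinite-dimensional $C$-space.
Such a space is not reflexive, so the map is not weakly compact.
\end{proof}

The next result is well known for $n=0$, and the usual proof carries over.

\begin{corollary}\label{CorTower}
For any $\fA$-tower of height $n$, every operator in $\fA$ with domain $X_n$ is
inessential.
\end{corollary}
\begin{proof}
The sequences $0\to(\ker Q_i)^{**}\to X_i^{**}\to X_{i-1}^{**}\to0$ are exact, and they
split by (C1). So $X_n^{**}$ is a finite direct sum of $C$-spaces, and hence a $C$-space.

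Let $T:X_n\to Y$ be in $\fA$ and let $S:Y\to X_n$ be arbitrary. By
Proposition~\ref{PropTower}, $V=(ST)^{n+1}$ is weakly compact, and then so is $V^{**}$. By
(C2), $(V^2)^{**}$ is compact. Thus a power of $ST$ is compact, and this implies that
$1-ST$ is Fredholm.
\end{proof}

So, to separate $\fA^n$ from $\fA^{n+1}$, it is enough to find an $\fA$-tower of height
$n$ whose maps belong to $\fA$. This calls for extensions of $C$-spaces that are far from
splitting.

\section{Jumps along boundaries}
\label{SecJumps}

Let $K$ be a compact space. The boundary of an open set $U\subseteq K$ is the closed
nowhere dense set $\partial U=\overline U\setminus U$, and $U$ is \emph{regular} if it is
the interior of $\overline U$.

\begin{definition}\label{DefJumps}
A \emph{system of jumps} on $K$ is a non-empty family $(U_s\mid s\in S)$ of regular open
sets whose boundaries are non-empty and pairwise disjoint. The system is \emph{dense} if
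the set $B=\bigcup_{s}\partial U_s$ is contained in the interior of $\overline B$.
\end{definition}

Given a system of jumps, let $D$ be the closed subspace of $\li(K)$ spanned by $C(K)$ and
the characteristic functions $\one_{U_s}$. The idea of testing injectivity by adjoining
such functions is due to Amir \cite{Amir62,Amir64}. For $K=[0,1]$, with jumps at a
countable dense set, the next lemma gives the exact sequence of Foia\c s and Singer
\cite{FS}, which is studied in \cite{CCKY}.

\begin{lemma}\label{LemSequence}
There is a surjection $J:D\to c_0(S)$ with kernel $C(K)$ such that, for all $f\in D$ and
$s\in S$, the function $f-(Jf)(s)\one_{U_s}$ is continuous at every point of
$\partial U_s$.
\end{lemma}
\begin{proof}
Consider first $f=g+\sum_t a_t\one_{U_t}$, where $g\in C(K)$ and $a$ is finitely
supported. The function $\one_{U_t}$ is locally constant outside $\partial U_t$. So $f$ is
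continuous at the points outside $B$, and $f-a_s\one_{U_s}$ is continuous at the points of
$\partial U_s$. It follows that, for any $p\in\partial U_s$,
\[
a_s=\lim_{x\to p,\ x\in U_s}f(x)-f(p).
\]
Hence $Jf=a$ is well defined and linear, and $\|Jf\|\leq2\|f\|$. Extend $J$ to $D$ by
continuity. The two continuity properties above are preserved by uniform limits, so they
hold for every $f\in D$, with $a=Jf$. In particular, $\ker J=C(K)$.

Now let $a$ have finite support $S_0$ and norm at most $1$. The compact sets
$\partial U_s$ with $s\in S_0$ are disjoint, so there are continuous $h_s:K\to[0,1]$ with
disjoint supports and such that $h_s=1$ on $\partial U_s$. The function
$(1-h_s)\one_{U_s}$ is continuous. Therefore $f=\sum_{s\in S_0}a_sh_s\one_{U_s}$ belongs
to $D$ and satisfies $Jf=a$ and $\|f\|\leq1$. Thus the closure of the image of the unit
ball of $D$ contains the unit ball of $c_0(S)$, and so $J$ is surjective.
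\end{proof}

We want to decide when an operator $u:Y\to c_0(S)$ lifts along $J$. Such an operator is
given by a bounded family $\varphi=(\varphi_s\mid s\in S)$ in $Y^*$, namely
$\varphi_s(y)=(uy)(s)$. Each weak$^*$ neighbourhood of $0$ contains $\varphi_s$ for all
but finitely many $s$.

\begin{definition}\label{DefPerfect}
A non-empty set $A\subseteq Y^*$ is \emph{$\varphi$-perfect} if, for every weak$^*$ open
set $W$ that meets $A$, there are $\psi\in Y^*$ and $s\in S$ such that both $\psi$ and
$\psi+\varphi_s$ are in $A\cap W$.
\end{definition}

\begin{proposition}\label{PropLifting}
Assume that the system of jumps is dense. If $u=JL$ for some operator $L:Y\to D$ then
$Y^*$ has a bounded $\varphi$-perfect subset.
\end{proposition}
\begin{proof}
Define the bounded function $F:K\to Y^*$ by $F(x)(y)=(Ly)(x)$. By
Lemma~\ref{LemSequence}, $F-\one_{U_s}\varphi_s$ is weak$^*$ continuous at each point of
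$\partial U_s$. We claim that the bounded set
\[
A=\{F(p)+\varepsilon\varphi_s\mid s\in S,\ p\in\partial U_s,\ \varepsilon\in\{0,1\}\}
\]
is $\varphi$-perfect.

Let the weak$^*$ open set $W$ contain $\chi=F(p)+\varepsilon\varphi_s$, where
$p\in\partial U_s$. Choose a weak$^*$ neighbourhood $V$ of $0$ such that
$\chi+V+V\subseteq W$. There is an open neighbourhood $O$ of $p$ such that
\[
F(x)-\one_{U_s}(x)\varphi_s\in F(p)+V\qquad\text{for all }x\in O
\]
and, as the system is dense, we may take $O\subseteq\overline B$. Put $O'=O\cap U_s$ if
$\varepsilon=1$, and $O'=O\setminus\overline{U_s}$ if $\varepsilon=0$. The open set $O'$
is non-empty: in the first case because $p\in\overline{U_s}$, and in the second because
$U_s$ is regular and $p\notin U_s$. In both cases $F(O')\subseteq\chi+V$.

The set $O'$ meets $\partial U_t$ for infinitely many $t$. Otherwise, removing from $O'$
finitely many closed nowhere dense sets would leave a non-empty open subset of
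$\overline B$ disjoint from $B$. So we may choose $t$ with $\varphi_t\in V$ and a point
$q\in O'\cap\partial U_t$. Then $F(q)$ and $F(q)+\varphi_t$ belong to $A\cap W$.
\end{proof}

\begin{corollary}\label{CorCriterion}
Let $K$ have a dense system of jumps indexed by $S$, and let $u:Y\to c_0(S)$ be given by
$\varphi$. If no bounded subset of $Y^*$ is $\varphi$-perfect then $\Ext(Y,C(K))\neq0$.
\end{corollary}
\begin{proof}
Consider the pullback $X=\{(y,f)\in Y\oplus D\mid uy=Jf\}$. By Lemma~\ref{LemSequence},
the projection $X\to Y$ is surjective and has kernel $C(K)$. A right inverse would have
the form $y\mapsto(y,Ly)$ with $JL=u$, and Proposition~\ref{PropLifting} excludes this.
\end{proof}

We now look for dense systems. Recall that a space is \emph{extremally disconnected} if
the closure of every open subset is open. This property passes to open subspaces, and it
holds for any space that is covered by open subspaces that have it.

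\begin{lemma}\label{LemExistence}
Let $K$ have weight at most $\kappa$. If no dense open subset of $K$ is extremally
disconnected then $K$ has a dense system of jumps with $|S|\leq\kappa$.
\end{lemma}
\begin{proof}
The union $G$ of all the extremally disconnected open subsets of $K$ is extremally
disconnected. So $\Omega=K\setminus\overline G$ is non-empty.

We first check that every non-empty open $O\subseteq\Omega$ contains the closure of a
regular open set with non-empty boundary. Take a non-empty open $O_1$ with
$\overline{O_1}\subseteq O$. As $O_1$ is not extremally disconnected, there is an open
$O_2\subseteq O_1$ such that $\overline{O_2}\cap O_1$ is not open. Let $U$ be the interior
of $\overline{O_2}$. Then $U$ is regular, and $\overline U=\overline{O_2}\subseteq O$ is
not open, so $\partial U\neq\emptyset$.

By Zorn's lemma there is a maximal family of regular open sets whose closures lie in
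$\Omega$ and whose boundaries are non-empty and pairwise disjoint. By maximality and the
previous paragraph, every non-empty open subset of $\Omega$ meets one of these boundaries.
Fix a base of $K$ of size at most $\kappa$. For each non-empty basic set contained in
$\Omega$, select one member of the family whose boundary meets it. The selected members
form a system of jumps of size at most $\kappa$, and
$B\subseteq\Omega\subseteq\overline B$ for this system.
\end{proof}

\section{The area of a measure}
\label{SecArea}

If $Y$ is an Asplund space and $\inf_s\|\varphi_s\|>0$ then the hypothesis on $\varphi$ in
Corollary~\ref{CorCriterion} is automatic, because non-empty bounded subsets of $Y^*$ have
non-empty relatively weak$^*$ open parts of small diameter. This is not available for
$Y=\li$. Instead, we use a convex function that increases by a definite amount along the
relevant directions.

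Let $M$ be a compact space, identify $C(M)^*$ with the space of signed Radon measures on
$M$, and fix a Radon probability $\mu$. The \emph{area} of $\nu\in C(M)^*$ is the total
variation norm
\[
\Theta(\nu)=\|\mu+i\nu\|
\]
of the complex measure $\mu+i\nu$. This is a classical functional in the calculus of
variations; see \cite{GS}. It satisfies $\Theta(\nu)\leq1+\|\nu\|$, and it is weak$^*$
lower semicontinuous because dual norms are. If $\nu=f\mu+\nu^\perp$ is the Lebesgue
decomposition with respect to $\mu$ then
\begin{equation}\label{EqArea}
\Theta(\nu)=\int\sqrt{1+f^2}\,d\mu+\|\nu^\perp\|.
\end{equation}
By a \emph{sign} we mean a Borel function $M\to\{-1,1\}$.

\begin{lemma}\label{LemGain}
For every $R>0$ there is a $c>0$ such that
\[
\Theta(\nu+\tfrac12r\mu)+\Theta(\nu-\tfrac12r\mu)\geq2\Theta(\nu)+2c
\]
for every sign $r$ and every $\nu$ with $\|\nu\|\leq R$.
\end{lemma}
\begin{proof}
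The function $\gamma(t)=\sqrt{1+t^2}$ is strictly convex, so the continuous function
\[
\Delta(t)=\gamma(t+\tfrac12)+\gamma(t-\tfrac12)-2\gamma(t)
\]
is strictly positive. Let $4c$ be its minimum on $[-2R,2R]$. The three measures in the
statement have the same singular part and $r$ takes only the values $\pm1$. So
\eqref{EqArea} gives
\[
\Theta(\nu+\tfrac12r\mu)+\Theta(\nu-\tfrac12r\mu)-2\Theta(\nu)=\int\Delta(f)\,d\mu .
\]
Since $\int|f|\,d\mu\leq R$, the set where $|f|\leq2R$ has measure at least $\frac12$.
Hence the integral is at least $2c$.
\end{proof}

\begin{proposition}\label{PropNoPerfect}
Let $(r_s\mid s\in S)$ be a family of signs that is orthonormal in $L_2(\mu)$. Then the
measures $\varphi_s=r_s\mu$ define an operator $C(M)\to c_0(S)$, and no bounded subset of
$C(M)^*$ is $\varphi$-perfect.
\end{proposition}
\begin{proof}
The first assertion follows from Bessel's inequality. Suppose that $A$ is
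$\varphi$-perfect and lies in the closed ball of radius $R$. Let $c$ be as in
Lemma~\ref{LemGain} and let $\theta\leq1+R$ be the supremum of $\Theta$ on $A$. The set
where $\Theta>\theta-c$ is weak$^*$ open and meets $A$. So it contains a \emph{convex}
weak$^*$ open set $W$ that meets $A$. Choose $\psi$ and $s$ such that
$\psi,\psi+\varphi_s\in A\cap W$. The midpoint $\nu=\psi+\frac12r_s\mu$ belongs to $W$ and
has norm at most $R$. Therefore
\[
2\theta\geq\Theta(\psi+\varphi_s)+\Theta(\psi)\geq2\Theta(\nu)+2c>2\theta ,
\]
which is absurd.
\end{proof}

\section{The space $\li/c_0$ has a non-trivial extension by $\li$}
\label{SecExt}

The two previous sections combine as follows.

\begin{proposition}\label{PropGeneral}
Let $\kappa$ be an infinite cardinal. Let $K$ be a compact space of weight at most
$\kappa$ with no dense extremally disconnected open subset. If some closed subset of the
compact space $M$ maps continuously onto $\{-1,1\}^\kappa$ then $\Ext(C(M),C(K))\neq0$.
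\end{proposition}
\begin{proof}
By Lemma~\ref{LemExistence}, $K$ has a dense system of jumps indexed by a subset $S$ of
$\kappa$. Let $\pi:M_0\to\{-1,1\}^\kappa$ be a continuous surjection, with $M_0$ closed in
$M$. By the Hahn--Banach and Riesz theorems, the usual product measure is the image under
$\pi$ of a Radon probability $\mu$ on $M_0$. Regard $\mu$ as a measure on $M$. For
$s\in S$, let $r_s$ be the $s$-th coordinate of $\pi$ on $M_0$, and $1$ elsewhere. These
signs are orthonormal in $L_2(\mu)$, so the result follows from
Proposition~\ref{PropNoPerfect} and Corollary~\ref{CorCriterion}.
\end{proof}

Amir \cite{Amir62,Amir64} proved that if $C(K)$ is injective then $K$ has a dense
extremally disconnected open subset. For spaces of weight at most $\cc$, a single test
space already forces this conclusion.

\begin{corollary}\label{CorAmir}
If the compact space $K$ has weight at most $\cc$ and $\Ext(\li,C(K))=0$ then $K$ has a
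dense extremally disconnected open subset.
\end{corollary}
\begin{proof}
The space $\{-1,1\}^{\cc}$ is separable by the Hewitt--Marczewski--Pondiczery theorem, so
it is a continuous image of $\beta\N$. Apply Proposition~\ref{PropGeneral} with
$\kappa=\cc$ and $C(M)=C(\beta\N)=\li$.
\end{proof}

Recall that $\li/c_0=C(\N^*)$, where $\N^*=\beta\N\setminus\N$. This compact space has
weight $\cc$, has a base of clopen sets, and has no isolated points. Moreover, each of its
non-empty $G_\delta$ subsets has non-empty interior. See 6S in \cite{GiJe}. The next fact
is standard.

\begin{lemma}\label{LemRemainder}
No non-empty open subset of $\N^*$ is extremally disconnected.
\end{lemma}
\begin{proof}
Otherwise some non-empty clopen set $O$ would be extremally disconnected. Let $U$ be the
union of a sequence of disjoint non-empty clopen subsets of $O$. Then $\overline U$ is
open and, by compactness, $U$ is not closed. So $\partial U$ is a non-empty $G_\delta$
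with empty interior, which is impossible.
\end{proof}

\begin{theorem}[$\li/c_0$ has a non-trivial extension by $\li$]\label{ThmMain}
In ZFC, $\Ext(Y,\li/c_0)\neq0$ for every Banach space $Y$ that contains a copy of $\li$.
In particular,
\[
\Ext(\li,\li/c_0)\neq0,\qquad\Ext(\li/c_0,\li/c_0)\neq0\qquad\text{and}\qquad
\Ext^2(\li,c_0)\neq0 .
\]
\end{theorem}
\begin{proof}
Corollary~\ref{CorAmir} and Lemma~\ref{LemRemainder} give a surjection $P:E\to\li$ that
has kernel isomorphic to $\li/c_0$ and has no right inverse. If $Y$ contains $\li$ then
$Y\cong\li\oplus Y'$ by injectivity. The surjection $P\oplus1_{Y'}$ has the same kernel as
$P$, and a right inverse for it would induce one for $P$. Finally, $\li/c_0$ contains
$\li$: partition $\N$ into infinitely many infinite sets, and take the classes of the
bounded functions that are constant on each of them.
\end{proof}

\begin{remark}
The operator $\li\to c_0(S)$ that fails to lift factors through $\ell_2(S)$. So the same
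argument shows that $\Ext(\ell_2(\cc),\li/c_0)$ and $\Ext(c_0(\cc),\li/c_0)$ are non-zero.
These two spaces are Asplund, so Section~\ref{SecArea} is not needed for them. The
argument is then close to Amir's and we claim no priority for these cases. Bounds on the
injectivity of $\li/c_0$ have also been announced by Koszmider and Rojek \cite{Rojek}.
Since our system of jumps may have $\cc$ members, we obtain nothing new about
$c_0(\aleph_1)$, which is the subject of item~(c) in \cite{Corr} and of Question~4.2 in
\cite{LHS}.
\end{remark}

\section{The powers of the inessential ideal are distinct}
\label{SecInessential}

We intend to build $\fE$-towers, so we first relate $\fE$ to the inessential operators.

\begin{lemma}\label{LemLargest}
An operator $T:X\to Y$ fixes a copy of $\li$ if and only if $vTj=1_{\li}$ for some
$j:\li\to X$ and $v:Y\to\li$. Hence $\fE$ is the largest ideal that does not contain
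$1_{\li}$. In particular, $\fR\subseteq\fE$.
\end{lemma}
\begin{proof}
The operator $T$ fixes a copy of $\li$ exactly when $Tj$ is an isomorphic embedding for
some $j:\li\to X$. As $\li$ is injective, this happens exactly when some $Tj$ has a left
inverse. The second assertion follows, and so does the third because $1_{\li}$ is not
inessential.
\end{proof}

By Theorem~\ref{ThmMain} we may fix a surjection $P:E\to\li$ that has kernel isomorphic to
$\li/c_0$ and has no right inverse. It may still split over some copies of $\li$ inside
$\li$. To remove all such partial splittings we amalgamate many pullbacks of $P$. A device
of this kind is used in \cite{CCKY} to produce strictly singular surjections.

\begin{proposition}\label{PropStepE}
For every Banach space $Y$ there is a surjection $Q:X\to Y$ in $\fE$ whose kernel is an
$\fE$-tame $C$-space.
\end{proposition}
\begin{proof}
Let $\Gamma$ be the set of all operators $Y\to\li$ of norm at most $1$. Define
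\[
X=\{(y,e)\in Y\oplus\li(\Gamma,E)\mid P(e_v)=vy\text{ for every }v\in\Gamma\}
\]
and $Q(y,e)=y$. By the open mapping theorem, every bounded family in $\li$ lifts along $P$
to a bounded family in $E$. So $Q$ is surjective.

The kernel of $Q$ is isomorphic to $\li(\Gamma,\li/c_0)$. This is the space of bounded
continuous functions on $\Gamma\times\N^*$, with $\Gamma$ discrete, so it is a $C$-space.
It is also a quotient of $\li(\Gamma\times\N)$, so it is $\fE$-tame by (C4).

Suppose that $Q\notin\fE$. By Lemma~\ref{LemLargest} there are $v$ and $j$ such that
$vQj=1_{\li}$ and, after rescaling both, we may assume that $v\in\Gamma$. Let
$\pi_v:X\to E$ send $(y,e)$ to $e_v$. Then $P\pi_vj=vQj=1_{\li}$, contrary to the choice
of $P$.
\end{proof}

\begin{theorem}[The powers of the inessential ideal are distinct]\label{ThmInessential}
For every $n\geq1$ there is an operator onto $\li$ that is a product of $n$ inessential
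operators and is such that, whenever it is written as a product of $n+1$ operators, one of
the factors fixes a copy of $\li$. Consequently,
\[
\fR\supsetneq\fR^2\supsetneq\fR^3\supsetneq\cdots
\]
and the same holds for every ideal that contains $\fR$ and does not contain $1_{\li}$.
\end{theorem}
\begin{proof}
The $C$-space $X_0=\li$ is $\fE$-tame by (C4). Applying Proposition~\ref{PropStepE}
repeatedly, we obtain an $\fE$-tower of height $n$ with each $Q_i:X_i\to X_{i-1}$ in
$\fE$. The space $X_i$ is the top of an $\fE$-tower of height $i$, so $Q_i$ is inessential
by Corollary~\ref{CorTower}. Thus $T=Q_1\cdots Q_n$ is in $\fR^n$, whereas
$T\notin\fE^{n+1}$ by Proposition~\ref{PropTower}. If $\fR\subseteq\fA$ and
$1_{\li}\notin\fA$ then $\fA\subseteq\fE$ by Lemma~\ref{LemLargest}, so
$T\in\fA^n\setminus\fA^{n+1}$.
\end{proof}

\section{The powers of the strictly singular ideal are distinct}
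\label{SecSingular}

Strictly singular surjections whose kernels are $C$-spaces were constructed in
\cite{CCKY}, with kernels $C[0,1]$ and $C(\omega^\omega)$. To iterate such a construction
one must keep $\ell_1$ out of the spaces involved, because no surjection onto a space that
contains $\ell_1$ is strictly singular. We therefore work with countable compact spaces.
These have no dense systems of jumps, so we use finite trees of jumps of increasing height
instead; compare with the treatment of $C(\omega^\omega)$ in \cite{Amir64} and
\cite{CCKY}.

Call a Banach space \emph{admissible} if it is isomorphic to a closed subspace of $C(M)$
for some countable compact $M$. Such an $M$ is metrizable and scattered. By a theorem of
Pe\l czy\'nski and Semadeni \cite{PS}, every infinite-dimensional closed subspace of an
admissible space contains a copy of $c_0$.

\begin{lemma}\label{LemBounded}
For every $k\geq1$ there is a continuous $g_k:[-1,1]^k\to[-1,1]$ such that, for
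$1\leq j\leq k$,
\[
g_k(t_1,\dots,t_{j-1},t_j,0,\dots,0)-g_k(t_1,\dots,t_{j-1},-t_j,0,\dots,0)=2t_j .
\]
\end{lemma}
\begin{proof}
Put $g_0=0$ and $g_j(t_1,\dots,t_j)=(1-|t_j|)\,g_{j-1}(t_1,\dots,t_{j-1})+t_j$. By
induction, $|g_j|\leq1$ and $g_k(t_1,\dots,t_j,0,\dots,0)=g_j(t_1,\dots,t_j)$. The
equation now follows from the formula for $g_j$.
\end{proof}

\begin{proposition}\label{PropStepS}
For every admissible $Y$ there is a strictly singular surjection $Q:X\to Y$ such that $X$
is admissible and $\ker Q$ is a $C$-space.
\end{proposition}
\begin{proof}
Assume that $Y\subseteq C(M)$ with $M$ countable and compact, and let
\[
\Phi=\{\tfrac12(\delta_a-\delta_b)|_Y\mid a,b\in M\}
\]
carry the weak$^*$ topology. This is a symmetric subset of the unit ball of $Y^*$ that
contains $0$. It is countable and compact, being a continuous image of $M\times M$. Let
$\Lambda$ be the one-point compactification of the disjoint union of the spaces $\Phi^k$
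for $k\geq1$. For $0\leq j\leq k$, write $[\psi_1,\dots,\psi_j]_k$ for the point
$(\psi_1,\dots,\psi_j,0,\dots,0)$ of $\Phi^k$.

Let $X$ consist of the pairs $(y,f)\in Y\oplus C(\Lambda)$ such that
\begin{equation}\label{EqJump}
f([\psi_1,\dots,\psi_{j-1},\psi_j]_k)-f([\psi_1,\dots,\psi_{j-1},-\psi_j]_k)
=\frac{2\psi_j(y)}{\sqrt k}
\end{equation}
whenever $1\leq j\leq k$ and $\psi_1,\dots,\psi_j\in\Phi$, and put $Q(y,f)=y$. The space
$X$ is a closed subspace of $C(M\sqcup\Lambda)$, so it is admissible. The kernel of $Q$ is
a closed unital subalgebra of $C(\Lambda)$, so it is a $C$-space. Given $y$ with
$\|y\|\leq1$, define $f(\infty)=0$ and
\[
f(\psi_1,\dots,\psi_k)=k^{-1/2}g_k(\psi_1(y),\dots,\psi_k(y)).
\]
By Lemma~\ref{LemBounded}, $f$ is continuous on $\Lambda$ and satisfies \eqref{EqJump}. So
$Q$ is surjective.

Suppose that $Q$ is not strictly singular. As $X$ is admissible, $Q$ fixes a copy of
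$c_0$. So there is a sequence $(y_n,f_n)$ in $X$, equivalent to the unit vector basis of
$c_0$, with $\|y_n\|=1$. Then $(y_n)$ is weakly null, and the function
\[
H(z)=\sum_n|f_n(z)|
\]
is bounded on $\Lambda$. Choose $a_n\in M$ with $|y_n(a_n)|=1$. Passing to a subsequence,
we may assume that $(a_n)$ converges to some $a$ and that $|y_n(a)|\leq\frac13$ for all
$n$. With suitable signs, the functionals $\varphi_n=\pm\frac12(\delta_{a_n}-\delta_a)|_Y$
satisfy
\[
\varphi_n\to0\text{ in }\Phi\qquad\text{and}\qquad\varphi_n(y_n)\geq\tfrac13 .
\]

Fix $k$ and a point $z=[\psi_1,\dots,\psi_j]_k$ with $0\leq j<k$. By \eqref{EqJump}, for
each $n$, one of the two points $[\psi_1,\dots,\psi_j,\pm\varphi_n]_k$, call it $z_n$,
satisfies $|f_n(z_n)|\geq1/(3\sqrt k)$. Since $z_n\to z$, we have
\[
\liminf_nH(z_n)\geq\sum_{i\leq m}|f_i(z)|+\frac1{3\sqrt k}
\]
for every $m$. Hence $H(z_n)\geq H(z)+1/(4\sqrt k)$ for large $n$. Starting at
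$(0,\dots,0)\in\Phi^k$ and taking $k$ such steps, we reach a point where
$H\geq\sqrt k/4$. As $k$ is arbitrary, this contradicts the boundedness of $H$.
\end{proof}

For $n=1$, an operator with the factorization property below was given, on a different
domain, in \cite{GJ}.

\begin{theorem}[The powers of the strictly singular ideal are distinct]\label{ThmSingular}
For every $n\geq1$ there is an operator from an admissible space onto $c_0$ that is a
product of $n$ strictly singular operators and is such that, whenever it is written as a
product of $n+1$ operators, one of the factors fixes a copy of $c_0$. Consequently,
\[
\fS\supsetneq\fS^2\supsetneq\fS^3\supsetneq\cdots
\]
and the same holds for every ideal $\fA$ with $\fS\subseteq\fA\subseteq\fU$.
\end{theorem}
\begin{proof}
The space $X_0=c_0$ is an admissible $C$-space, and every $C$-space is $\fU$-tame by (C3).
So repeated use of Proposition~\ref{PropStepS} gives a $\fU$-tower of height $n$ with
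admissible spaces and strictly singular maps. The composite $Q_1\cdots Q_n$ is in $\fS^n$
and, by Proposition~\ref{PropTower}, it is not in $\fU^{n+1}$.
\end{proof}

Two questions remain. Theorem~\ref{ThmInessential} shows that no finite power of $\fR$ is
idempotent, but we do not know whether $\bigcap_n\fR^n$ is. Also, under CH the space
$\li/c_0$ contains an uncomplemented copy of itself \cite{CP}. This would hold in ZFC if
one of the extensions of Section~\ref{SecExt} could be embedded in $\li/c_0$, and we have
not been able to decide whether that is possible.

\begin{thebibliography}{99}\small

\bibitem{AK} F.~Albiac and N.~J.~Kalton. \emph{Topics in Banach space theory}. Graduate
Texts in Mathematics 233, Springer, 2006.

\bibitem{Amir62} D.~Amir. Continuous function spaces with the bounded extension property.
\emph{Bull. Res. Council Israel Sect. F} 10 (1962), 133--138.

\bibitem{Amir64} D.~Amir. Projections onto continuous function spaces. \emph{Proc. Amer.
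Math. Soc.} 15 (1964), 396--402.

\bibitem{ACCGM} A.~Avil\'es, F.~Cabello S\'anchez, J.~M.~F.~Castillo, M.~Gonz\'alez and
Y.~Moreno. On separably injective Banach spaces. \emph{Adv. Math.} 234 (2013), 192--216.

\bibitem{Corr} A.~Avil\'es, F.~Cabello S\'anchez, J.~M.~F.~Castillo, M.~Gonz\'alez and
Y.~Moreno. Corrigendum to ``On separably injective Banach spaces''. \emph{Adv. Math.} 318
(2017), 737--747. Included in arXiv:1103.6064.

\bibitem{CCG} F.~Cabello S\'anchez, J.~M.~F.~Castillo and R.~Garc\'{\i}a. Homological
dimensions of Banach spaces. \emph{Sb. Math.} 212 (2021). arXiv:1908.06526.

\bibitem{CCKY} F.~Cabello S\'anchez, J.~M.~F.~Castillo, N.~J.~Kalton and D.~T.~Yost.
Twisted sums with $C(K)$ spaces. \emph{Trans. Amer. Math. Soc.} 355 (2003), 4523--4541.

\bibitem{CP} J.~M.~F.~Castillo and A.~Plichko. Banach spaces in various positions.
\emph{J. Funct. Anal.} 259 (2010), 2098--2138.

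\bibitem{FS} C.~Foia\c s and I.~Singer. Points of diffusion of linear operators and almost
diffuse operators in spaces of continuous functions. \emph{Math. Z.} 87 (1965), 434--450.

\bibitem{GJ} N.~Ghoussoub and W.~B.~Johnson. Counterexamples to several problems on the
factorization of bounded linear operators. \emph{Proc. Amer. Math. Soc.} 92 (1984),
233--238.

\bibitem{GiJe} L.~Gillman and M.~Jerison. \emph{Rings of continuous functions}. Van
Nostrand, 1960.

\bibitem{GS} C.~Goffman and J.~Serrin. Sublinear functions of measures and variational
integrals. \emph{Duke Math. J.} 31 (1964), 159--178.

\bibitem{Grothendieck} A.~Grothendieck. Sur les applications lin\'eaires faiblement
compactes d'espaces du type $C(K)$. \emph{Canad. J. Math.} 5 (1953), 129--173.

\bibitem{LHS} C.~Lambie-Hanson and D.~Schrittesser. Generalized almost disjoint families
and injective Banach spaces. arXiv:2606.02040, 2026.

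\bibitem{Pelczynski} A.~Pe\l czy\'nski. Banach spaces on which every unconditionally
converging operator is weakly compact. \emph{Bull. Acad. Polon. Sci.} 10 (1962), 641--648.

\bibitem{PS} A.~Pe\l czy\'nski and Z.~Semadeni. Spaces of continuous functions (III).
\emph{Studia Math.} 18 (1959), 211--222.

\bibitem{Pietsch} A.~Pietsch. \emph{Operator ideals}. North-Holland, 1980.

\bibitem{Rojek} M.~Rojek. Bounds on injectivity of $\li/c_0$. Slides of a talk on joint
work with P.~Koszmider, July 2026.

\bibitem{Rosenthal} H.~P.~Rosenthal. On relatively disjoint families of measures, with
some applications to Banach space theory. \emph{Studia Math.} 37 (1970), 13--36.

\end{thebibliography}

\end{document}
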